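\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\floor}[1]{\left\lfloor #1\right\rfloor}
\newcommand{\sq}{\square}
\newcommand{\Lx}{\mathcal L}
\newcommand{\step}[1]{\smallskip\noindent\emph{#1}\quad}
\numberwithin{equation}{section}

\title{Square products of factorials:\\ the optimal error exponent for three factors\\ and asymptotics for four, five and six}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $D_k(X)$ count the integers $n\le X$ for which a shortest square product of distinct factorials with largest factor $n!$ has $k$ factors. Yudin recently proved that $D_3(X)=\kappa_3\sqrt X+O_\varepsilon(X^{2/5+\varepsilon})$ and that $D_5(X)\asymp D_6(X)\asymp X$. We improve both results. For three factors we reduce the error term to $O_\varepsilon(X^\varepsilon)$, and show that $\varepsilon$ cannot be taken to be $0$. The main new tool is a sieve for integers with small residues modulo many primes, which applies beyond the range of Gallagher's larger sieve. For $k=4,5,6$ we obtain asymptotic formulas with error $O(X^{1-\log\log\log X/(100\log\log X)})$, including the secondary term $-\pi(X)$ for $k=6$.
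\end{abstract}

\section{Introduction}

Given $n\ge2$, consider the solutions of
\[
 a_1!\,a_2!\cdots a_k!=\sq,\qquad 1\le a_1<\cdots<a_k=n,\qquad k\ge2,
\]
where $\sq$ stands for a perfect square. We call them representations of $n$. Let $F(n)$ be the smallest $k$ that occurs, or $\infty$ if none does, and put
\[
 D_k(X)=\#\{2\le n\le X:F(n)=k\}.
\]

Erd\H{o}s and Graham~\cite{EG} showed that $F(n)=\infty$ for primes, that $F(n)\le6$ for composites, and that $F(n)=2$ exactly for squares. They proved $D_3(X)=o(X)$ and asked how $D_k(X)$ grows for $3\le k\le6$. Their bound for $D_3$ was made quantitative by Luca, Saradha and Shorey~\cite{LSS} and lowered to $X^{1/2+o(1)}$ by Tao~\cite{T}.

The closest earlier work is that of Yudin~\cite{Y}. Let $s(v)$ be the squarefree part of $v$, and set
\[
 \mathcal S=\{s(c!):c\ge2\},\qquad \kappa_3=\sum_{a\in\mathcal S}a^{-1/2}=2.7097\ldots.
\]
Theorem~1.1 of~\cite{Y} states that $D_3(X)=\kappa_3\sqrt X+O_\varepsilon(X^{2/5+\varepsilon})$. We replace the exponent $2/5$ by $0$. Throughout the paper $X$ is large and
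\[
 Z=\exp\Bigl(\frac{\log X\,\log\log\log X}{\log\log X}\Bigr).
\]

\begin{theorem}\label{thm:three}
For every $\varepsilon>0$,
\[
 D_3(X)=\kappa_3\sqrt X+O_\varepsilon(X^\varepsilon).
\]
More precisely, $|D_3(X)-\kappa_3\sqrt X|\le Z^{1+o(1)}$. On the other hand, $|D_3(X)-\kappa_3\sqrt X|\gg\sqrt{\log X}$ for arbitrarily large $X$.
\end{theorem}

Theorem~1.2 of~\cite{Y} gives $D_5(X)\gg X$ and $D_6(X)\gg X$, the latter having been conjectured in~\cite{EG}. Its proof treats integers with a prime factor above $X^{1-\alpha}$, for a small $\alpha>0$, and involves the set
\[
 \mathcal R=\{n\ge1\text{ squarefree}:s(n\,c!)\ge n\text{ for every }c\ge0\}.
\]
We show in Section~\ref{sec:proof} that $\mathcal R$ has a natural density $\kappa_6$. Put $\kappa_4=1-6/\pi^2$ and $\kappa_5=6/\pi^2-\kappa_6$. All three constants are positive. Our second theorem replaces the lower bounds by asymptotic formulas whose errors come close to saving a power of $X$.

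\begin{theorem}\label{thm:main}
We have
\begin{align*}
 D_4(X)&=\kappa_4X+O(XZ^{-1/100}),\\
 D_5(X)&=\kappa_5X+O(XZ^{-1/100}),\\
 D_6(X)&=\kappa_6X-\pi(X)+O(XZ^{-1/100}).
\end{align*}
\end{theorem}

Along the way, Lemma~\ref{lem:long} answers Question~8.2 of~\cite{Y} with no exceptional set.

\subsection*{Outline of the proofs}

\emph{Three factorials.} The error term comes from the solutions of
\[
 c!\,n(n-1)\cdots(n-\ell+1)=\sq
\]
with $\ell\ge2$. As in~\cite{T,Y}, Pell equations dispose of the case where $c$ is much smaller than $\ell\log X$. In the other case we use that $n$ is congruent to one of $0,\dots,\ell-1$ modulo each prime in $(c/2,c]$. The larger sieve, applied in~\cite{Y}, sees only the number of these classes. We use that they form an interval which is shorter than the modulus by a factor of nearly $\log X$. This leaves room to form sums $n_0+Mn_1+\dots+M^{j-1}n_{j-1}$ of solutions without the residues wrapping around. After a mild thinning of the solutions these sums are all distinct, so there are at most about $X^{1/j}$ solutions. Here $j$ can tend to infinity. Additive structure in the permitted residues has been used before to sharpen sieve bounds, by Green and Harper~\cite{GH} and by Croot, Mao and Yip~\cite{CMY}.

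\emph{Four, five and six factorials.} Following~\cite{Y}, we express a representation with four or five factors through two blocks of consecutive integers, ending at $n$ and $m$, and one factorial $c!$. Let $y$ be the largest of $c$ and the two lengths. If $y$ is not much larger than $\log X$, then $(n,m)$ usually lies on one of a small number of plane curves. For larger $y$ we show that either a block has many square divisors, or the values $h/(2q)$, for primes $q\asymp y$, are badly distributed modulo $1$ for some linear combination $h$ of the five arguments. For very large $y$ this contradicts an estimate of Matom\"aki, Radziwi{\l}{\l}, Shao, Tao and Ter\"av\"ainen~\cite{MRST}, which served a similar purpose in~\cite{T,Y}. For the remaining $y$ it confines a linear form $an+bm$ to a sparse set, and each value of the form leaves few choices for $n$.

\section{Notation and tools}

We write $(x)_\ell=x(x-1)\cdots(x-\ell+1)$ and $e(x)=e^{2\pi ix}$, and $\|x\|$ is the distance from $x$ to $\Z$. The letters $p,q$ are reserved for primes. The functions $\tau$ and $\omega$ count divisors and distinct prime factors, and $\vartheta(x)=\sum_{p\le x}\log p$. Put
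\[
 \Lx=\log X,\qquad T=\exp(\Lx^{3/4}).
\]
Every fixed power of $T$ is $Z^{o(1)}$, and $Z=X^{o(1)}$.

\subsection{Primes}
Each prime in $(c/2,c]$ divides $c!$ exactly once, so the prime number theorem gives
\begin{equation}\label{eq:sc}
 (\tfrac12+o(1))c\le\log s(c!)\le\vartheta(c)=(1+o(1))c.
\end{equation}
A prime $p$ divides at most $\lceil\ell/p\rceil$ of any $\ell$ consecutive integers. Hence, for $n\ge\ell\ge1$,
\begin{equation}\label{eq:parts}
 \sum_{0\le i<\ell}\log s(n-i)\le\sum_{\substack{p>\ell\\ p\mid s((n)_\ell)}}\log p+O(\ell\log2\ell).
\end{equation}

Let $N_Q$ be the number of primes in $(Q,2Q]$. For a function $f$ of the variable $t$, put
\[
 \Delta_Q(f)=\frac1{N_Q}\sum_{Q<q\le2Q}f(q)-\frac1Q\int_Q^{2Q}f(t)\,dt.
\]

\begin{lemma}\label{lem:mrst}
Let $j\in\{1,2\}$. As $Q\to\infty$ we have $\Delta_Q(e(x/t^j))=o(1)$, uniformly for real $x$ with $|x|\le\exp((\log Q)^{7/5})$.
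\end{lemma}

\begin{proof}
In this range, \cite[Proposition~1.12(i)]{MRST} gives
\[
 \sum_{Q<q\le2Q}e(x/q^j)=\int_Q^{2Q}e(x/t^j)\frac{dt}{\log t}+O\Bigl(\frac Q{(\log Q)^2}\Bigr).
\]
Divide by $N_Q\sim Q/\log Q$.
\end{proof}

\subsection{Pell equations and curves}
The next bound is standard; compare~\cite[Lemma~2.10]{T}.

\begin{lemma}\label{lem:pell}
Let $D\ge1$ be squarefree and $h\ge1$. The equation $x^2-Dv^2=h^2$ has $O(\tau(h^2)\Lx)$ solutions in positive integers with $x\le2X$.
\end{lemma}

\begin{proof}
For $D=1$, factor the left side. For $D>1$, the number $x+v\sqrt D\in[1,4X]$ generates an ideal of norm $h^2$ in the ring of integers of $\mathbb Q(\sqrt D)$. There are at most $\tau(h^2)$ such ideals. Positive generators of the same ideal differ by powers of the fundamental unit, which is at least $(1+\sqrt5)/2$.
\end{proof}

We also need the uniform Bombieri--Pila bound of Castryck, Cluckers, Dittmann and Nguyen~\cite[Theorem~3]{CCDN}. Chojecki~\cite{Ch} applied it to another problem on products of blocks.

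\begin{lemma}\label{lem:curve}
A polynomial of degree $d$ in two variables which is irreducible over $\mathbb Q$ has $O(d^3X^{1/d}(\Lx+d))$ integer zeros in $[-X,X]^2$. The implied constant is absolute.
\end{lemma}

\subsection{Sieves}
The dual form of the large sieve inequality~\cite{M} says that, if the reals $\alpha_i$ are $\xi$-separated modulo $1$ and $N\ge1$, then
\begin{equation}\label{eq:large}
 \sum_{|h|\le N}\Bigl|\sum_i\lambda_ie(h\alpha_i)\Bigr|^2\ll(N+\xi^{-1})\sum_i|\lambda_i|^2.
\end{equation}
Suppose that a set $A$ of integers in an interval of length $Y>1$ meets at most $\ell$ classes modulo each prime of a finite set $\mathcal P$. Gallagher's larger sieve~\cite{G} gives
\begin{equation}\label{eq:larger}
 |A|\le\frac{\sum_{p\in\mathcal P}\log p}{\ell^{-1}\sum_{p\in\mathcal P}\log p-\log Y}
\end{equation}
when the denominator is positive. For $Y=X$ this requires the product of the primes to exceed $X^\ell$. The following sieve can work with a much smaller product.

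\begin{lemma}\label{lem:sieve}
Let $\ell,j\ge1$ and $M\ge2$ be integers, with $\ell\le X$. Let $\mathcal P$ be a finite set of primes $p\ge M^j\ell$ whose product $\Pi$ satisfies
\[
 \Pi>2X\qquad\text{and}\qquad\Pi\ge(2X)^{3\ell/(M-1)}.
\]
Let $A$ be a set of integers in $[1,X]$, each congruent to one of $0,\dots,\ell-1$ modulo every $p\in\mathcal P$. Then $|A|\le\ell MX^{1/j}$.
\end{lemma}

\begin{proof}
Choose $A'\subseteq A$ inside a single class modulo $\ell$, with $|A'|\ge|A|/\ell$. Write $r_p(n)\in[0,\ell-1]$ for the residue of $n\in A'$ modulo $p$.

For distinct $n,n'\in A'$ put $\rho=\max_{p\in\mathcal P}|r_p(n)-r_p(n')|$. Then $\Pi$ divides
\[
 \prod_{|t|\le\rho}(n-n'-t),
\]
which is nonzero because $|n-n'|\ge\ell>\rho$. Thus $\Pi\le(2X)^{2\rho+1}$. The first hypothesis on $\Pi$ gives $\rho\ge1$, so $\Pi\le(2X)^{3\rho}$. The second then gives
\begin{equation}\label{eq:separated}
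 \max_{p\in\mathcal P}|r_p(n)-r_p(n')|\ge\frac\ell{M-1}.
\end{equation}

We claim that the map $(n_0,\dots,n_{j-1})\mapsto\sum_iM^in_i$ is injective on $(A')^j$. Suppose that two different tuples $(n_i)$ and $(n_i')$ have the same image, and let $h$ be the last index at which they differ. Take a prime $p$ attaining the maximum in~\eqref{eq:separated} for $n_h,n_h'$. The integer
\[
 U=\sum_{i=0}^hM^i\bigl(r_p(n_i)-r_p(n_i')\bigr)
\]
is divisible by $p$, and $|U|<M^j\ell\le p$, so $U=0$. But its last term has absolute value at least $M^h\ell/(M-1)$, while the absolute values of the others add up to at most $(M^h-1)\ell/(M-1)$. This contradiction proves the claim.

The image lies in $[1,M^jX]$, so $|A'|^j\le M^jX$.
\end{proof}

\section{Three factorials}

\subsection{Nonconsecutive largest arguments}
Let $E(X)$ be the number of triples $(n,\ell,c)$ with
\begin{equation}\label{eq:three}
 c!\,(n)_\ell=\sq,\qquad n\le X,\qquad\ell\ge2,\qquad1\le c<n-\ell.
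\end{equation}
These correspond to the representations $n!\,(n-\ell)!\,c!=\sq$ with $\ell\ge2$.

\begin{theorem}\label{thm:nonconsecutive}
We have $E(X)\le Z^{1+o(1)}$.
\end{theorem}

\begin{proof}
Every solution of~\eqref{eq:three} has $\ell,c\le T$. This is due to Tao~\cite[Lemmas~4.1 and~4.2]{T}. It is also the case $(n,n-\ell,c,c,c)$ of Lemma~\ref{lem:long}, whose proof does not depend on this section. We may therefore fix $\ell$ and $c$ and count the values of $n$.

\step{Case 1: $c\le\max(\ell\Lx/\log\Lx,\,10\Lx)$.}
Choose $0\le i<j<\ell$ so that $s(n-i)$ and $s(n-j)$ are the two smallest squarefree parts in the block, and put $D=s((n-i)(n-j))$. If $c\le\ell\Lx/\log\Lx$, then~\eqref{eq:sc} and~\eqref{eq:parts} give
\[
 \log D\le\frac2\ell\bigl(\vartheta(c)+O(\ell\log2\ell)\bigr)\ll\frac{\Lx}{\log\Lx}.
\]
Otherwise $\ell<c\le10\Lx$, and all prime factors of $D$ are at most $c$, so $D$ takes at most $2^{\pi(c)}$ values. In both situations there are $\exp(O(\Lx/\log\Lx))=Z^{o(1)}$ possibilities for $(i,j,D)$. For each of them,
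\[
 (2n-i-j)^2-Dv^2=(j-i)^2
\]
for some integer $v\ge1$. By Lemma~\ref{lem:pell}, this case gives $Z^{o(1)}$ values of $n$.

\step{Case 2: $c>\max(\ell\Lx/\log\Lx,\,10\Lx)$.}
Let $\mathcal P$ consist of the primes in $(c/2,c]$. Each of them divides $(n)_\ell$, and their product satisfies $\log\Pi\ge c/3$. Take
\[
 M=\lceil10\log\Lx\rceil+1,\qquad
 j=\floor{\frac{\log(\Lx/(2\log\Lx))}{\log M}}=(1+o(1))\frac{\log\Lx}{\log\log\Lx}.
\]
Then $M^j\ell\le\ell\Lx/(2\log\Lx)<c/2$. Moreover
\[
 \log\Pi>\frac{10\Lx}3>\log2X,\qquad
 \log\Pi>\frac{\ell\Lx}{3\log\Lx}\ge\frac{3\ell\log2X}{M-1}.
\]
Lemma~\ref{lem:sieve} leaves at most $\ell MX^{1/j}=Z^{1+o(1)}$ values of $n$.
\end{proof}

\subsection{The main term and its oscillation}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
The main term is found as in~\cite{T,Y}. The product $n!\,(n-1)!\,c!$ is a square exactly when $s(n)=s(c!)$. By~\eqref{eq:sc}, this equation implies $c<n-1$ once $n$ is large. Squares have $F(n)=2$, and $1\notin\mathcal S$. Thus
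\[
 D_3(X)=\sum_{a\in\mathcal S}\floor{\sqrt{X/a}}+O(E(X)+1).
\]
Removing the floors costs at most $\sum_c\min(1,\sqrt{X/s(c!)})\ll\Lx$, again by~\eqref{eq:sc}. The upper bound for the error now follows from Theorem~\ref{thm:nonconsecutive}.

For the lower bound, let $J$ be large and $B=4^J$. Put $b_i=s((2i)!)$ for $1\le i\le J$, so that $1<b_i\le B^2$. These numbers are distinct, since a product of two or more consecutive positive integers is not a square~\cite{ES}. Dirichlet's approximation theorem gives a multiple $t$ of $B$ with $B\le t\le B^{J+1}$ and $\|t/\sqrt{b_i}\|\le1/B$ for every $i$. So there are integers $u_i$ with $|t-u_i\sqrt{b_i}|\le1$. The $J$ distinct integers $b_iu_i^2$ lie in $[(t-1)^2,(t+1)^2]$, and $F$ equals $3$ at each of them. Hence $D_3(X)-\kappa_3\sqrt X$ increases by at least $J-3\kappa_3$ between $X=(t-2)^2$ and $X=(t+1)^2$. Since $\log t\ll J^2$, its absolute value is $\gg\sqrt{\log X}$ at one of these two points.
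\end{proof}

\section{Four and five factorials: two blocks}\label{sec:blocks}

In this section and the next we allow repeated arguments. Consider integers $a_1>a_2\ge a_3\ge a_4\ge a_5\ge0$, written as
\[
 (a_1,\dots,a_5)=(n,\,n-\ell_1,\,m,\,m-\ell_2,\,c),\qquad y=\max(\ell_1,\ell_2,c).
\]
The product of their factorials is a square if and only if
\begin{equation}\label{eq:blocks}
 (n)_{\ell_1}(m)_{\ell_2}\,c!=\sq.
\end{equation}
Four factors correspond to $c=0$. The integers in $(n-\ell_1,n]$ form the \emph{upper block}, and those in $(m-\ell_2,m]$ the \emph{lower block}. For real $t>0$ put
\[
 \Phi(t)=\sum_{i=1}^5\floor{a_i/t}.
\]
The square condition tends to make $\Phi$ even at primes. We first show that $\Phi$ is often odd at real numbers.

For $0\le v\le Q/2$ and $x\ge v$ we have
\begin{equation}\label{eq:measure}
 \operatorname{meas}\{t\in(Q,2Q]:(x-v,x]\text{ contains a multiple of }t\}\le4v.
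\end{equation}
Indeed, such a $t$ lies in $((x-v)/j,x/j]$ for some $j\ge1$. This forces $x>Q$ and $x/(4Q)<j<x/Q$, leaving at most $x/Q$ intervals of length at most $4Qv/x$.

\begin{lemma}\label{lem:odd}
There is an absolute $\gamma>0$ with the following property. For every tuple as above there is $Q\in\frac12\Z$ with $y/2\le Q\le10^4y$ such that $\Phi$ is odd on a subset of $(Q,2Q]$ of measure at least $\gamma Q$.
\end{lemma}

\begin{proof}
We first find such a $Q$ for which the measure is at least $\ell_1/5$. If $n\le2\cdot10^4y$, take $Q=n/2$. Then $\Phi=1$ on $(\max(n-\ell_1,n/2),n]$, an interval of length at least $\ell_1/2$.

Otherwise take $Q=100y$. Fix a real $x\in(n-\ell_1,n]$, so that $x>199Q$, and consider $t=x/j$ for the integers $j\in[x/(2Q),x/Q)$. The interval $(n-\ell_1,n]$ contains exactly one multiple of $t$, and $c<t$. So $\Phi(t)$ is odd unless $(m-\ell_2,m]$ contains a multiple of $t$. In that event call $j$ bad, and otherwise good. We claim that at least $x/(5Q)$ values of $j$ are good.

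If $\min(m,x-m)\le Q/2$, then $(m-\ell_2,m]$ lies in $(0,t)$ or in $(x-t,x)$, and every $j$ is good. If not, then $\theta=m/x$ has $\|\theta\|>Q/(2x)$. The integer $\sigma=\lceil1/(100\|\theta\|)\rceil$ satisfies
\[
 \sigma\le\frac x{50Q}+1,\qquad\|\sigma\theta\|\ge\frac1{100}.
\]
For bad $j$ the fractional part of $j\theta=m/t$ is less than $1/100$. Therefore $j$ and $j+\sigma$ are never both bad, and the number of good $j$ is at least
\[
 \frac12\Bigl(\frac x{2Q}-1-\sigma\Bigr)\ge\frac x{5Q}.
\]
This proves the claim. Each $t$ arises from at most one pair $(x,j)$, and $dt/dx=1/j\ge Q/x$. Integrating over $x$ gives measure at least $\ell_1/5$.

Now fix a small absolute $\eta>0$. If $\ell_1\ge\eta^2y$ we are done. If $\ell_1<\eta^2y$ and $\ell_2\ge\eta y$, apply the first part to $(m,m-\ell_2,c,c,c)$, which has the same $y$. By~\eqref{eq:measure}, the original $\Phi$ is odd on a set of measure at least $\ell_2/5-4\ell_1\gg y$. In the remaining case $c=y$, and the tuple $(c,0,0,0,0)$ gives in the same way measure at least $c/5-4\ell_1-4\ell_2\gg y$.
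\end{proof}

For small $\eta>0$ we fix a $1$-periodic trigonometric polynomial $\beta_\eta$ with values in $[0,2]$, such that $\beta_\eta(u)\ge1$ for $\|u\|\le\eta/2$ and $\beta_\eta(u)\le\eta$ for $\|u\|\ge\eta$. It exists by the Weierstrass approximation theorem.

\begin{lemma}\label{lem:alternative}
There are absolute constants $H\ge1$ and $\delta>0$ with the following property. Suppose that~\eqref{eq:blocks} holds, that $y$ is sufficiently large, and that $Q$ is as in Lemma~\ref{lem:odd}. Then at least one of the following holds.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For one of the two blocks, there are at least $\delta N_Q$ primes $q\in(Q,2Q]$ such that $q^2$ divides a term of that block.
\item There are integers $|b_i|\le H$ such that $h=\sum_ib_ia_i$ satisfies $|\Delta_Q(e(h/(2t)))|\ge\delta$.
\end{enumerate}
If $\ell_1\log n\le y^{3/4}$, we may require $b_1=b_2=0$ in \textup{(ii)}.
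\end{lemma}

\begin{proof}
Assume that (i) fails, where $\delta\le\gamma/8$. Let $\psi(u)=(-1)^{\floor u}$ and $I=\{i:a_i\ge Q\}$. On $(Q,2Q]$ we have
\[
 G(t):=\prod_{i\in I}\psi(a_i/t)=(-1)^{\Phi(t)}.
\]
Let $q\in(Q,2Q]$, so that $q^2>c$. If $q^2$ divides no term of either block, then $\Phi(q)$ has the parity of the exponent of $q$ in~\eqref{eq:blocks}, and $G(q)=1$. So the mean of $G$ over primes is at least $1-4\delta$. Its mean over $(Q,2Q]$ is at most $1-2\gamma$. Hence $\Delta_Q(G)\ge3\gamma/2$.

If $\ell_1\log n\le y^{3/4}$, we remove the indices $1$ and $2$ from $I$. This changes $G$ on a set of measure at most $4\ell_1=o(Q)$, and at no more than $\ell_1\log n=o(N_Q)$ primes. In all cases we now have $\Delta_Q(G)\ge\gamma$.

Let $\phi$ be a Fej\'er mean of the $2$-periodic function $\psi$, of order so large that $|\psi(u)-\phi(u)|\le\eta$ for $\|u\|\ge\eta/2$. Then $|\phi|\le1$ and $|\psi-\phi|\le\eta+2\beta_\eta$ everywhere. Put
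\[
 G^*(t)=\prod_{i\in I}\phi(a_i/t),\qquad B(t)=\sum_{i\in I}\bigl(\eta+2\beta_\eta(a_i/t)\bigr),
\]
so that $|G-G^*|\le B$. For $i\in I$, the set of $t\in(Q,2Q]$ with $\|a_i/t\|<\eta$ has measure at most $16\eta Q$ by~\eqref{eq:measure}. So $B$ has mean $O(\eta)$ on $(Q,2Q]$, and
\[
 \gamma\le|\Delta_Q(G^*)|+|\Delta_Q(B)|+O(\eta).
\]
Fix $\eta$ so that the last term is at most $\gamma/2$. Both $G^*$ and $B$ are linear combinations, with bounded coefficients, of boundedly many functions $e(h/(2t))$, where $h=\sum_{i\in I}b_ia_i$ and the $b_i$ are bounded integers. This gives (ii) if $\delta$ is small enough.
\end{proof}

\section{Long blocks}

\begin{lemma}\label{lem:long}
If a tuple as in Section~\ref{sec:blocks} satisfies~\eqref{eq:blocks} and $n\le X$, then $y\le T$.
\end{lemma}

\begin{proof}
Suppose that $y>T$, and apply Lemma~\ref{lem:alternative}. Since $\Lx\ll(\log Q)^{4/3}$, Lemma~\ref{lem:mrst} applies to every $x=O(X)$. This excludes (ii).

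Suppose that (i) holds, and let $x\in\{n,m\}$ be the largest term of the block concerned. Then $x\ge Q^2$, and $\|x/q^2\|\le y/Q^2=o(1)$ for at least $\delta N_Q$ primes. For fixed $\eta$, the mean of $\beta_\eta(x/q^2)$ over the primes in $(Q,2Q]$ is therefore at least $\delta$. With $U=x/Q^2\ge1$, however,
\[
 \frac1Q\int_Q^{2Q}\beta_\eta(x/t^2)\,dt\ll\frac1U\int_{U/4}^U\beta_\eta(u)\,du\ll\eta.
\]
For small $\eta$ this contradicts Lemma~\ref{lem:mrst} with $j=2$.
\end{proof}

\section{Short blocks}

The purpose of this section is to prove the following bound.

\begin{theorem}\label{thm:short}
At most $XZ^{-1/60+o(1)}$ squarefree integers $n\le X$ satisfy~\eqref{eq:blocks} for some $m,\ell_1,\ell_2,c$ with
\[
 n>n-\ell_1>m>m-\ell_2>c\ge0,\qquad(\ell_1,\ell_2)\ne(1,1).
\]
\end{theorem}

Put $y_0=\Lx\sqrt{\log\Lx}$. We need one lemma for $y\le y_0$ and one for $y>y_0$.

\begin{lemma}\label{lem:binomial}
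Let $1\le\ell\le y_0$. At most $X^{39/40+o(1)}$ integers $x\in[\ell,X]$ satisfy $u^2\mid\binom x\ell$ for some $u>X^{1/10}$.
\end{lemma}

\begin{proof}
The exponent of $p$ in $\binom x\ell$ is
\[
 \sum_{f\ge1}\bigl(\floor{x/p^f}-\floor{(x-\ell)/p^f}-\floor{\ell/p^f}\bigr).
\]
Each summand is $0$ or $1$, and it vanishes unless $p^f$ divides one of $x,\dots,x-\ell+1$. So every prime power dividing $\binom x\ell$ divides one of these integers.

In particular, $u$ has a prime factor above $X^{1/10}$ for only $O(\ell X^{9/10})$ values of $x$. Otherwise $u$ has a divisor $d\in(X^{1/10},X^{1/5}]$. By the Chinese remainder theorem, a given $d$ accounts for at most $2X\prod_{p^f\|d}\min(1,\ell p^{-2f})$ values of $x$. Using $1\le d^{1/4}X^{-1/40}$ and $\min(1,z)\le z^{2/3}$, we bound the sum over $d$ by
\[
 2X^{39/40}\prod_p\Bigl(1+\ell^{2/3}\sum_{f\ge1}p^{-13f/12}\Bigr)\le X^{39/40}\exp(O(\ell^{2/3})).\qedhere
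\]
\end{proof}

\begin{lemma}\label{lem:forms}
Fix $\ell_1,\ell_2,c$ with $y_0<y\le T$. There is a set $\mathcal G$ of integers $g$ with $|g|>4Hy$ such that every solution of~\eqref{eq:blocks} with $n\le X$ has $an+bm\in\mathcal G$ for some integers $|a|,|b|\le2H$, and
\[
 |\mathcal G|\le XZ^{-1/4+o(1)}.
\]
If $y>\Lx^{10}$, then $|\mathcal G|\le X^{11/20+o(1)}$. If also $\ell_1<y^{1/2}$, we may require $ab=0$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:alternative} and fix one of the $O(y)$ possible values of $Q$. Put $r=\floor{\Lx/(2\log2Q)}$. Then $(2Q)^{2r}\le X$ and $r/N_Q\ll\Lx/y=o(1)$.

In case (i), take $g\in\{n,m\}$ to be the largest term of the block concerned. Then $g\ge Q^2>4Hy$. For a given set of $r$ primes in $(Q,2Q]$, at most $2X(y/Q^2)^r$ integers $g\le X$ have least residue less than $y$ modulo the square of each of them. Our $g$ has this property for a proportion at least $(\delta/2)^r$ of all such sets. So there are $O(X(C/y)^r)$ possibilities for $g$, with $C$ absolute.

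In case (ii), Lemma~\ref{lem:mrst} shows that $|h|>Q^2$. Integrating by parts, the mean of $e(h/(2t))$ on $(Q,2Q]$ is $O(Q/|h|)=o(1)$. Hence
\[
 S(h)=\sum_{Q<q\le2Q}e\Bigl(\frac h{2q}\Bigr)\qquad\text{satisfies}\qquad|S(h)|\ge\frac{\delta N_Q}2.
\]
We count such $h$ by a high moment, following an idea of Bourgain presented in~\cite[Section~4]{GH}. The frequencies in $S(h)^r$ are the sums $\sum_{i\le r}1/(2q_i)\in(0,1/2)$. Since $r<Q$, different multisets of primes give different frequencies, and these are $1/(2X)$-separated. Each coefficient is at most $r!$, and the coefficients add up to $N_Q^r$. By~\eqref{eq:large},
\[
 \sum_{|h|\le5HX}|S(h)|^{2r}\ll X\,r!\,N_Q^r.
\]
The number of possible $h$ is therefore $\ll X(4r/(\delta^2N_Q))^r\le X(C\Lx/y)^r$. Take $a=b_1+b_2$, $b=b_3+b_4$ and $g=an+bm$. Then $|g-h|\le3Hy$, so $|g|>4Hy$.

Collecting these values of $g$ over all $Q$, we obtain
\[
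 |\mathcal G|\ll y^2X\exp\Bigl(-\bigl(\tfrac12+o(1)\bigr)\Lx\,\frac{\log(y/(C\Lx))}{\log y}\Bigr).
\]
The last fraction increases with $y$. It equals $(\frac12+o(1))\log\log\Lx/\log\Lx$ at $y=y_0$, and $\frac9{10}+o(1)$ at $y=\Lx^{10}$. This gives both bounds. The final assertion follows from that of Lemma~\ref{lem:alternative}, since then $\ell_1\log n\le y^{3/5}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:short}]
Put $W=\floor{\log Z/(60\log\Lx)}$. The number of $n\le X$ with $\omega(n)>W$ is at most
\[
 \frac X{W!}\Bigl(\sum_{p\le X}\frac1p\Bigr)^W=XZ^{-1/60+o(1)},
\]
and we discard them. Given a set of $O(\Lx^{11})$ primes, the number of remaining squarefree $n$ composed of these primes is at most
\begin{equation}\label{eq:few}
 \Lx^{12W}\le Z^{1/5}.
\end{equation}
By Lemma~\ref{lem:long} there are $Z^{o(1)}$ triples $(\ell_1,\ell_2,c)$, so we may fix one. Note that a prime $q>y$ which divides $(n)_{\ell_1}$ exactly once must divide $(m)_{\ell_2}$. This applies to every prime factor $q>y$ of $n$.

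\step{Case 1: $y\le y_0$.}
Write $\binom n{\ell_1}=s_1u^2$ and $\binom m{\ell_2}=s_2v^2$ with $s_1,s_2$ squarefree. A given $m$ confines the prime factors of $n$ to a set of $O(y\Lx)$ primes. By Lemma~\ref{lem:binomial} and~\eqref{eq:few}, solutions with $\max(u,v)>X^{1/10}$ thus give at most $X^{39/40+o(1)}$ values of $n$.

Assume that $u,v\le X^{1/10}$, and let $w=s(\ell_1!\,\ell_2!\,c!)$. Since $s_1s_2w$ is a square, $s_1/s_2=w_1/w_2$ for some factorization $w=w_1w_2$. There are at most $2^{\pi(y)}=X^{o(1)}$ such factorizations. So $(n,m)$ is a zero of one of at most $X^{1/5+o(1)}$ polynomials
\[
 (x)_{\ell_1}-\lambda\,(z)_{\ell_2},\qquad\lambda=\frac{\ell_1!\,w_1u^2}{\ell_2!\,w_2v^2}.
\]
A linear factor of such a polynomial must involve both variables, so it gives an identity $(\alpha z+\alpha')_{\ell_1}=\lambda(z)_{\ell_2}$. Then $\ell_1=\ell_2\ge2$, and $z\mapsto\alpha z+\alpha'$ permutes $\{0,\dots,\ell_1-1\}$. The only possible lines are $x=z$ and $x+z=\ell_1-1$, and neither contains $(n,m)$. Applying Lemma~\ref{lem:curve} to the other irreducible factors, which have total degree at most $y$, gives at most $X^{7/10+o(1)}$ values of $n$.

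\smallskip
In the remaining cases we use Lemma~\ref{lem:forms} and fix $a$ and $b$. A prime dividing both blocks divides
\[
 K(g)=\prod_{|t|\le4Hy}(g-t),\qquad g=an+bm\in\mathcal G.
\]
This integer is nonzero and has $O(y\Lx)$ prime factors.

\step{Case 2: $y_0<y\le\Lx^{10}$.}
Every prime factor of $n$ is at most $y$ or divides $K(g)$. By~\eqref{eq:few}, there are at most $|\mathcal G|Z^{1/5}\le XZ^{-1/20+o(1)}$ values of $n$.

\step{Case 3: $y>\Lx^{10}$ and $\ell_1\ge y^{1/2}$.}
Put $R=y^{10}$. For $R<q\le2R$ let $\xi_q(n)$ be $1$ if $q$ divides $(n)_{\ell_1}$ exactly once, and $0$ otherwise. This function has period $q^2$ and mean $\mu_q=\ell_1(q-1)/q^2$. Let $\xi=\sum_q\xi_q$ and $\mu=\sum_q\mu_q\asymp\ell_1/\log y$. We first show that $\xi(n)\ge\mu/2$ for most $n$.

Take $r=\floor{\Lx/(6\log2R)}$ and expand $(\xi-\mu)^{2r}$ into at most $R^{2r}$ products of the functions $\xi_q-\mu_q$. Each product is bounded by $1$ and has period at most $(2R)^{4r}$. Its mean vanishes if some prime occurs just once. Otherwise the absolute value of its mean is at most the product of $\mu_q$ over the distinct primes that occur. Therefore
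\[
 \sum_{n\le X}(\xi(n)-\mu)^{2r}\le X\sum_{1\le i\le r}\frac{i^{2r}\mu^i}{i!}+O((2R)^{6r})\ll X(r^2\mu)^r.
\]
Since $4r^2/\mu\le y^{-1/4}$, we have $\xi(n)<\mu/2$ for at most $X^{1-1/240+o(1)}$ integers $n$.

For any other $n$ we have $\xi(n)>\Lx$, and every prime counted by $\xi(n)$ divides $K(g)$. Any $\lceil\Lx/\log R\rceil$ of these primes have product exceeding $X$. Together with the residues of $n$ modulo them, which lie in $[0,\ell_1)$, they determine $n$. For given $g$ there are $O(y^2\Lx)\le y^3$ choices for each prime and its residue, hence at most $X^{3/10}y^3$ choices for $n$. Summing over $\mathcal G$ gives at most $X^{17/20+o(1)}$ values.

\step{Case 4: $y>\Lx^{10}$ and $\ell_1<y^{1/2}$.}
Here $ab=0$, so either $n$ or $m$ lies in a set of size at most $X^{11/20+o(1)}$. Only the second possibility needs attention. Discard the $O(\ell_1X^{9/10})$ integers $n$ for which $s(n-i)\le X^{4/5}$ for some $0\le i<\ell_1$.

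A given $m$ determines $w=s((n)_{\ell_1})=s((m)_{\ell_2}c!)$. If a solution remains for this $m$, then $w\le X^{\ell_1}$ and, by~\eqref{eq:parts},
\[
 \sum_{p\mid w,\ p>\ell_1}\log p\ge\bigl(\tfrac45-o(1)\bigr)\ell_1\Lx.
\]
Each of these primes restricts $n$ to $\ell_1$ classes. By~\eqref{eq:larger}, an interval of length $X^{3/4}$ contains $O(\ell_1)$ such $n$. Each $m$ thus gives $O(\ell_1X^{1/4})$ values of $n$, for a total of at most $X^{4/5+o(1)}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{Two consecutive pairs}
Write $s_c=s(c!)$. For squarefree $n$ we have
\begin{equation}\label{eq:gcd}
 s(n\,c!)=\frac{ns_c}{\gcd(n,s_c)^2}.
\end{equation}
Let $\mathcal R_C$ be the set of squarefree $n$ with $\gcd(n,s_c)^2\le s_c$ for all $c\le C$. These sets decrease to $\mathcal R$. As in~\cite[Lemma~7.1]{Y}, an element of $\mathcal R_C\setminus\mathcal R$ is divisible by some $d\mid s_c$ with $c>C$ and $d>\sqrt{s_c}$. By~\eqref{eq:sc},
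\begin{equation}\label{eq:tail}
 \#\bigl((\mathcal R_C\setminus\mathcal R)\cap[1,X]\bigr)\le X\sum_{c>C}\frac{2^{\pi(c)}}{\sqrt{s_c}}\ll Xe^{-C/5}.
\end{equation}

Let $\Pi_C=\prod_{p\le C}p$. Whether a squarefree $n$ lies in $\mathcal R_C$ depends only on $d=\gcd(n,\Pi_C)$. The usual count of squarefree integers up to $X/d$ and coprime to $\Pi_C$ has error $O(2^{\pi(C)}\sqrt X)$. Summing over $d$ gives
\[
 \#(\mathcal R_C\cap[1,X])=\varrho_CX+O(4^{\pi(C)}\sqrt X),\qquad
 \varrho_C=\frac6{\pi^2}\prod_{p\le C}\frac p{p+1}\sum_{\substack{d\mid\Pi_C\\ d\in\mathcal R_C}}\frac1d.
\]
By~\eqref{eq:tail}, $\mathcal R$ has density $\kappa_6=\lim_{C\to\infty}\varrho_C$, and $\varrho_C=\kappa_6+O(e^{-C/5})$. We have $\kappa_6>0$ because $\mathcal R$ has positive lower density~\cite[Lemma~7.1]{Y}. We have $\kappa_5>0$ because $\mathcal R$ contains no even number. From now on take $C=\Lx/10$. Then
\begin{equation}\label{eq:R}
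 \#(\mathcal R\cap[1,X])=\kappa_6X+O(X^{49/50}).
\end{equation}

\subsection{Four, five and six factors}
Consider the squarefree $n\in(\sqrt X,X]$. Remove those counted in Theorem~\ref{thm:short}, those with $F(n)=3$, and those in $\mathcal R_C\setminus\mathcal R$. This removes $O(XZ^{-1/100})$ integers.

A remaining $n$ has $F(n)\ge4$, and in each of its representations with four or five factors we have $\ell_1=\ell_2=1$. Such a representation gives $nm\,c!=\sq$ with $m<n$, so $s(n\,c!)<n$. This is impossible for $c=0$, and it is impossible for every $c$ if $n\in\mathcal R$. Hence $F(n)\ge5$, and $F(n)\ge6$ when $n\in\mathcal R$.

If $n\notin\mathcal R$, then $m=s(n\,c!)<n$ for some $2\le c\le C$. Here $s_c\le X^{1/8}$ by~\eqref{eq:sc}, and~\eqref{eq:gcd} gives
\[
 c+1<\frac n{s_c}\le m\le\frac{ns_c}{s_c+1}<n-1.
\]
Thus $n!\,(n-1)!\,m!\,(m-1)!\,c!$ is a square with five distinct arguments, and $F(n)=5$.

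Next let $n=uv^2$ with $u,v\ge2$. As observed in~\cite{EG}, the product $n!\,(n-1)!\,u!\,(u-1)!$ is a square. By Theorem~\ref{thm:three}, all but $O(\sqrt X)$ nonsquarefree $n\le X$ therefore have $F(n)=4$.

There are $6X/\pi^2+O(\sqrt X)$ squarefree integers up to $X$, so~\eqref{eq:R} yields the formulas for $D_4$ and $D_5$. Finally, $F(n)\le6$ holds exactly for composite $n$, whence
\[
 D_6(X)=X-\pi(X)-D_4(X)-D_5(X)+O(\sqrt X).
\]
Since $\kappa_4+\kappa_5+\kappa_6=1$, the formula for $D_6$ follows.\qed

\section{Further questions}

Theorem~\ref{thm:three} determines the exponent of $X$ in the error term for $D_3$. Its exact order remains open between $\sqrt{\log X}$ and $Z^{1+o(1)}$. Is the error bounded by a power of $\log X$?

We have not obtained a fixed power saving in Theorem~\ref{thm:main}. The obstacle is the range $y=(\log X)^{1+o(1)}$, in which Lemma~\ref{lem:forms} saves only $X^{o(1)}$. Can the error terms be replaced by $O(X^{1-\eta})$ for some $\eta>0$?

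\end{document}
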